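\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\bU}{\mathbb U}\newcommand{\bE}{\mathbb E}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Classical and Quantum Multiple Access Channel Simulation at Every Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
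\maketitle

\begin{abstract}
We study the simulation of a multiple access channel (MAC) with $k$ senders, each of whom shares an unlimited resource with the receiver: randomness for a classical MAC, entanglement for a fully quantum one. For product inputs we give one-shot inner and outer bounds built from the same region, sharpening those of [Nema {\it et al.}, arXiv:2410.17198]. Our main result is an exponential strong converse. For iid product inputs, one single-letter region is the rate region at every error $\eps\in(0,1)$, and outside it the fidelity decays exponentially. Earlier work gave a weak converse in the classical case and left the fully quantum case open. We also obtain a single-letter region for universal simulation with vanishing error, and show that its strong converse is false. For classical MACs we find the larger region beyond which the universal error tends to one. Finally, we show that the quantum auxiliary systems admit no dimension bound.
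\end{abstract}

\section{Motivation}

To simulate a channel is to reproduce its input-output correlations using noiseless communication and a shared resource. With one sender, the reverse Shannon theorems identify the optimal rate as a mutual information \cite{BSST,BDHSW,BCR}. This rate is a sharp threshold: below it the error tends to one. For classical channels, the finite blocklength behaviour \cite{CRBT} and the exponents \cite{OCCB} are also known.

In a MAC no sender knows the whole input, so none can produce the output locally. The channel must first be decomposed into local encodings followed by a joint decoding. Kurri {\it et al.} \cite{Kurri} found the rate region for two independent classical sources and vanishing error. Nema, Sreekumar and Berta \cite[Theorem~1]{NSB} gave one-shot bounds at error $\eps$. Their inner bound uses exact decompositions, while their outer bound uses decompositions of error $2\eps$ and is trivial for $\eps\ge1/2$. On iid inputs, the two bounds are shown to meet only as $\eps\to0$. They also treat certain measurement channels, and pose as open problems the simulation of fully quantum MACs and the bounding of quantum auxiliary systems.

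The same network appears in communication complexity as the simultaneous message model. The direct sum theorems of \cite{JK}, and the one-way direct product theorem of \cite{JKu}, do not determine exact rates. Suruga \cite{Suruga} recently proved an exponential strong converse at the exact rate for total functions and a class of relations, even with resources shared by all parties. That proof merges one sender with the receiver. For a general noisy channel such a reduction loses the trade-off between the senders (see Remark~\ref{rem:hull}).

We prove the following results for any number of senders, for classical MACs with shared randomness and for quantum MACs with entanglement.
\begin{itemize}
\item Theorem~\ref{thm:oneshot} gives one-shot inner and outer bounds that differ only by an arbitrarily small shift $\delta$ in the error and an additive term depending on $k$ and $\delta$.
\item Theorem~\ref{thm:main}, the main result, gives a single-letter region with an exponential strong converse valid at every blocklength. To our knowledge the strong converse is new already for two classical senders.
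\item Theorem~\ref{thm:univ} gives a single-letter reverse Shannon theorem for arbitrary inputs, which may be entangled across senders. It also shows that the strong converse fails in this setting.
\item Proposition~\ref{prop:dim} answers the question about quantum auxiliary dimensions in the negative.
\end{itemize}

{\bf Technical contributions:} The one-shot bounds are elementary, and the work lies in the strong converse. Conditioning a code on a rare success, as in change-of-measure arguments \cite{TW}, correlates the senders. For classical MAC coding, such correlations are removed by wringing \cite{Dueck,Ahlswede,Kosut}, which conditions on part of the codewords. Here the relevant systems are quantum and of unbounded dimension. We instead bound the fidelity by a multilinear form in Schatten norms, and remove one letter at a time with a chain rule of the kind used in entropy accumulation \cite{DFR}. If removing a letter gains little, near-optimality forces the senders to look independent under all product tests. This is much weaker than independence in trace distance. We show that it still suffices, by proving a noncommutative analogue of the dense model theorem of additive combinatorics \cite{GT,RTTV}.

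Section~\ref{sec:not} fixes notation. Sections~\ref{sec:one}, \ref{sec:iid} and \ref{sec:univ} treat one-shot, iid and universal simulation. Section~\ref{sec:dim} concerns auxiliary dimensions, and Section~\ref{sec:con} lists what remains open. The appendices contain the quoted tools and the deferred proofs.

\section{Notation}\label{sec:not}

All systems are finite dimensional, $|E|$ is the dimension of $E$, and $\log$ is to base two. Superscripts denote marginals. For a vector $v$, we write $v^Q$ for the marginal of $|v\rangle\langle v|$ on $Q$. We put $\sigma(x)=\Tr[\sigma x]$, and omit tensor factors equal to the identity. Inverses are taken on supports. The Schatten norms are $\|\cdot\|_p$, the operator norm is $\|\cdot\|$, and $\|\cdot\|_{tvd}=\frac12\|\cdot\|_1$. The fidelity $\mathsf F(\sigma,\gamma)=\|\sqrt\sigma\sqrt\gamma\|_1$ is at least $1-\|\sigma-\gamma\|_{tvd}$. Every state satisfies $\sigma^{EU}\le|E|\,I^E\otimes\sigma^U$.

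We use the entropy $H$, relative entropy $D$ and mutual information $I$, together with
\[
I_{\max}(E;U)_\sigma=\min\{r:\ \sigma^{EU}\le2^r\sigma^E\otimes\tau^U\text{ for some state }\tau\},\qquad
\tilde D_\alpha(\sigma\|\gamma)=\tfrac{\alpha}{\alpha-1}\log\big\|\gamma^{\frac{1-\alpha}{2\alpha}}\sigma\gamma^{\frac{1-\alpha}{2\alpha}}\big\|_\alpha .
\]
For $\alpha>1$, $\tilde D_\alpha$ is additive, is at most the Petz--R\'enyi divergence, and is at most $r$ if $\sigma\le2^r\gamma$ \cite{Tom}. Put $\tilde I_\alpha(E;U)=\min_\tau\tilde D_\alpha(\sigma^{EU}\|\sigma^E\otimes\tau)$. For a channel $\cE:A\to U$, let $I(\rho,\cE)$ be $I(E;U)$ evaluated on the output of a purification of $\rho$ on $EA$. It is concave in $\rho$. Its maximum over $\rho$ is $I(\cE)$, and $\tilde I_\alpha(\cE)$ is defined likewise. Recall that $I(E;U)$ is uniformly continuous in trace distance, with a modulus depending only on $|E|$ \cite{Winter}.

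The index $j$ ranges over the $k$ senders. A letter without an index denotes the joint system, as in $E=E_1\cdots E_k$ and $\cX=\cX_1\times\dots\times\cX_k$.

\section{One-shot cost region for fixed product inputs}\label{sec:one}

\subsection{Task}

Let $\cN:A_1\cdots A_k\to B$ be a channel. Sender $j$ holds the part $A_j$ of a pure state $\psi_j^{E_jA_j}$. We may assume that $\rho_j=\psi_j^{E_j}$ is invertible. The target state is $\eta^{EB}=\cN(\bigotimes_j\psi_j)$.

\begin{definition}[MAC simulation with fixed input]\label{def:code}
For $r\in\mathbb R^k$, an $(r,\eps)$ code consists of:
\begin{itemize}
\item independent states on $S_jS_j'$, with $S_j$ held by sender $j$ and $S'_j$ by the receiver;
\item for each $j$, a measurement of $A_jS_j$ whose outcome $M_j$ takes at most $2^{r_j}$ values;
\item a decoding channel from $M_1S_1'\cdots M_kS_k'$ to $B$,
\end{itemize}
such that the resulting state $\eta'$ on $EB$ satisfies $\|\eta'-\eta\|_{tvd}\le\eps$. The set of $r$ admitting such a code is $\cR(\eps)$.
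\end{definition}

This is the \emph{quantum model}. In the \emph{classical model}, the input of sender $j$ is a random variable $X_j$ and $E_j$ is a copy of it. The output is $B=Y$, the resource $S_j=S_j'$ is a random variable, and all maps are stochastic. We represent distributions as diagonal states. For $k=2$ this is the task of \cite{NSB}. Statements apply to both models unless one is named.

\begin{definition}[Decomposition]
A $\delta$-decomposition consists of states $\sigma_j^{E_jU_j}$ with $\sigma_j^{E_j}=\rho_j$ and a channel $\cD:U\to B$ such that $\|\cD(\bigotimes_j\sigma_j)-\eta\|_{tvd}\le\delta$. It is exact if $\delta=0$. In the classical model each $\sigma_j$ must be diagonal and $\cD$ stochastic. Let $\cQ(\delta)$ be the set of $r$ for which some $\delta$-decomposition has $I_{\max}(E_j;U_j)\le r_j$ for all $j$.
\end{definition}

\begin{theorem}\label{thm:oneshot}
Let $0<\delta<\eps<1$. Put $g=\log(1+\ln(k/\delta))$ in the classical model and $g=\log(1+k^2/\delta^2)$ in the quantum model. Then
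\[
\cQ(\eps-\delta)+(g,\dots,g)\subseteq\cR(\eps)\subseteq\cQ(\eps).
\]
In the classical model, $\cQ$ is unchanged by requiring $|\cU_j|\le|\cX||\cY|$.
\end{theorem}

The two inclusions are Lemmas~\ref{lem:osa} and \ref{lem:osc}. The cardinality bound is in Lemma~\ref{lem:card}.

\begin{remark}
Smoothing an exact decomposition produces a particular approximate one. Hence Theorem~\ref{thm:oneshot} contains the inner bound of \cite[Theorem~1]{NSB}, up to an absolute additive constant. The outer region there allows error $2\eps$ and further smoothing, so it contains $\cQ(\eps)$.
\end{remark}

\subsection{Achievability}

\begin{lemma}\label{lem:osa}
$\cQ(\eps-\delta)+(g,\dots,g)\subseteq\cR(\eps)$.
\end{lemma}
\begin{IEEEproof}
By Fact~\ref{f:split}, sender $j$ and the receiver can produce $\sigma_j$ within $\delta/k$ using $I_{\max}(E_j;U_j)+g$ bits. These $k$ protocols are independent, so their joint output is within $\delta$ of $\bigotimes_j\sigma_j$. The receiver then applies $\cD$.
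\end{IEEEproof}

\subsection{Converse}

\begin{lemma}\label{lem:osc}
Every $(r,\eps)$ code gives an $\eps$-decomposition with the same output and with $\sigma_j\le2^{r_j}\rho_j\otimes\tau_j$ for some states $\tau_j$. In the classical model the $\tau_j$ are diagonal.
\end{lemma}
\begin{IEEEproof}
Take $U_j=M_jS_j'$, and let $\cD$ be the decoder. Then $\sigma_j=\sum_m|m\rangle\langle m|\otimes\sigma_{j,m}$, where the positive operators $\sigma_{j,m}$ sum to $\rho_j\otimes\sigma_j^{S_j'}$. Each is at most this sum, so we can take $\tau_j=(I/|M_j|)\otimes\sigma_j^{S_j'}$.
\end{IEEEproof}

\section{Asymptotic iid expansion and strong converse}\label{sec:iid}

An $n$-letter code is a code for $\cN^{\otimes n}$ with inputs $\psi_j^{\otimes n}$. Let $\cR^{iid}(\eps)$ be the closure of the set of $R$ for which $n$-letter $(nR,\eps)$ codes exist for all large $n$. For a probability vector $\lambda\in\mathbb R^k$, define
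\begin{gather*}
C_\delta(\lambda)=\inf_{\delta\text{-decompositions}}\sum_j\lambda_jI(E_j;U_j),\qquad C(\lambda)=\lim_{\delta\downarrow0}C_\delta(\lambda),\\
\cC=\{R:\ \lambda\cdot R\ge C(\lambda)\text{ for all }\lambda\}.
\end{gather*}
Only one copy of the channel enters these definitions. Since $I(E_j;U_j)\le2\log|E_j|$, the function $C$ is finite and Lipschitz. In the classical model, Lemma~\ref{lem:card} and compactness give $C=C_0$. Thus $\cC$ is the convex hull of the regions $\{R_j\ge I(X_j;U_j)\}$ over exact decompositions, which for $k=2$ is the region of \cite{Kurri}.

\begin{theorem}\label{thm:main}
For every probability vector $\lambda$ with positive entries and every $\xi>0$, there is $s>0$ such that, for all $n\ge1$, every $n$-letter $(r,\eps)$ code with $\eps\le1$ and output $\eta'$ satisfies
\begin{equation}\label{eq:main}
(1-\eps)^2\le\mathsf F(\eta',\eta^{\otimes n})^2\le2^{-s\,[\,n(C(\lambda)-\xi)-\lambda\cdot r\,]}.
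\end{equation}
Moreover, $\cR^{iid}(\eps)=\cC$ for every $\eps\in(0,1)$, and at any rate outside $\cC$ the error tends to one exponentially in $n$.
\end{theorem}

If $R\notin\cC$, continuity of $C$ gives a positive $\lambda$ and $\xi>0$ with $\lambda\cdot R\le C(\lambda)-2\xi$. Then \eqref{eq:main} gives $1-\eps\le2^{-sn\xi/2}$. It remains to prove achievability and \eqref{eq:main}.

\subsection{Achievability}

\begin{lemma}\label{lem:ach}
$\cC\subseteq\cR^{iid}(\eps)$ for every $\eps>0$.
\end{lemma}
\begin{IEEEproof}
Let $R\in\cC$ and $\xi>0$. For every $\delta>0$ we have $\lambda\cdot R\ge C_\delta(\lambda)$ for all $\lambda$. By separation and Carath\'eodory's theorem, the vector $(R_j+\xi)_j$ therefore dominates a convex combination of $k+1$ vectors $(I(E_j;U_j))_j$ arising from $\delta$-decompositions. In the classical model we may take $\delta=0$, and time sharing with Fact~\ref{f:crst} completes the proof.

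In the quantum model take $\delta=1/n^2$, and assign these decompositions to the $n$ letters in the given proportions. Their tensor product is a $(1/n)$-decomposition of $\eta^{\otimes n}$. By additivity and Lemma~\ref{lem:unif},
\[
\tilde I_{1+u}(E_j^n;U_j^n)\le n(R_j+\xi+O(u))+O(1)\qquad(0<u\le1/4).
\]
The constants do not depend on the auxiliary dimensions, which may grow with $n$. Fix a small $u$, and apply Fact~\ref{f:renyi} to each sender with error $\eps/(2k)$. For large $n$ this gives an $\eps$-code with rates $R_j+2\xi$.
\end{IEEEproof}

\subsection{Converse}

For $s\in(0,1)$, a nonzero vector $v$ and a subsystem $Q$, define a norm and an \emph{escort state} on $Q$ by
\[
\|v\|_{s,Q}=\|v^Q\|_{1/(1-s)}^{1/2},\qquad
\hat v=\frac{(v^Q)^{1/(1-s)}}{\Tr (v^Q)^{1/(1-s)}}.
\]
This is the $\ell_{2/(1-s)}$ norm of the Schmidt coefficients, so it is unchanged if $Q$ is replaced by its complement.

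\begin{lemma}\label{lem:norm}
The following hold.
\begin{enumerate}
\item[(a)] If $\gamma$ is a state on the complement of $Q$, then $\|\gamma^{s/2}v\|_2\le\|v\|_{s,Q}$.
\item[(b)] If $x$ is a contraction on $Q$, then $\|xv\|_{s,Q}^2\le\hat v(x^\dagger x)^{1-s}\|v\|_{s,Q}^2$.
\item[(c)] Let $K$ be a subsystem disjoint from $Q$, let $\gamma$ be a state on $K$, and let $v'=\gamma^{s/2}v\neq0$ have escort state $\nu$ on $KQ$. Then
\[
\|v\|_{s,Q}^2\ge2^{sJ}\|v'\|_{s,KQ}^2,\qquad J=D(\nu^K\|\gamma)+I(K;U)_\phi,
\]
where $\phi^{KQU}$ is any purification of $\nu$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part (a) is H\"older's inequality. For (b), normalize so that $v^Q=\hat v^{1-s}$, and put $p=1/(1-s)$. For a unit vector $e$ we have $\|x^\dagger e\|_2\le1$, so convexity gives
$\langle e|x\hat v^{1-s}x^\dagger|e\rangle^p\le\langle e|x\hat vx^\dagger|e\rangle$. Sum this over an eigenbasis of $x\hat v^{1-s}x^\dagger$.

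For (c), we may project $v$ onto the support of $\gamma$, since this does not increase $\|v\|_{s,Q}$ or change $v'$. Normalize so that $(v')^{KQ}=\nu^{1-s}$. Then $v^Q=\Tr_K[\gamma^{-s/2}\nu^{1-s}\gamma^{-s/2}]$. H\"older's inequality, followed by Jensen's inequality in the eigenbases of $\nu$ and $\gamma^{-1}\otimes\nu^Q$, gives
\[
\|v^Q\|_{p}\ge\Tr[v^Q(\nu^Q)^s]=\Tr[\nu^{1-s}(\gamma^{-1}\otimes\nu^Q)^s]\ge2^{s[H(K|Q)_\nu-\Tr\nu^K\log\gamma]}.
\]
The expression in brackets equals $J$, because $I(K;U)_\phi=H(K)_\nu+H(K|Q)_\nu$.
\end{IEEEproof}

The next lemma replaces a state that passes all product tests by one with an exactly product marginal. It is proved in Appendix~\ref{app:dense}.

\begin{lemma}\label{lem:dense}
For every $\delta>0$ there is $\kappa>0$, depending only on $\delta,k,|E|,|B|$, with the following property. Let $\zeta^{EFB}$ and $\nu_j^{E_jF_j}$ be states, where the $F_j$ have arbitrary dimensions, and put $\nu=\bigotimes_j\nu_j$. Suppose that
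\begin{equation}\label{eq:weak}
|\zeta(x_1\otimes\dots\otimes x_k)-\nu(x_1\otimes\dots\otimes x_k)|\le\kappa
\quad\text{for all contractions }x_j\text{ on }E_jF_j.
\end{equation}
Then there is a state $\bar\zeta^{EFB}$ with $\bar\zeta^{EF}=\nu$ and $\|\bar\zeta^{EB}-\zeta^{EB}\|_{tvd}\le\delta$.
\end{lemma}

Fix $\lambda$ and $\xi$, and write $C=C(\lambda)$. For $\theta\in(0,1)$, put $s=\theta^2$ and $s_j=s\lambda_j$. A \emph{level-$n$ configuration}, for $n\ge0$, consists of systems $U_j,F_j,G$, states $\tau_j$ on $U_j$, an isometry $W:U\to B^nG$, and nonzero vectors $a_j$ on $E_j^nU_jF_j$ and $z$ on $E^nB^nFG$. Its value is
\begin{equation}\label{eq:val}
\val=\frac{|\langle\Omega|W|v\rangle|}{\|z\|_{\theta,FG}\prod_j\|a_j\|_{s_j,F_j}},\qquad
\Omega=(\eta^{\otimes n})^{\theta/2}z,\quad
v=\bigotimes_j(\rho_j^{\otimes n}\otimes\tau_j)^{s_j/2}a_j .
\end{equation}
In the classical model we admit only configurations in which $\tau_j$ and the marginal of $a_j$ on $E_j^nU_j$ are diagonal. Let $\Gamma_n$ be the supremum of the value. By Lemma~\ref{lem:norm}(a), $\Gamma_n\le1$.

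\begin{lemma}\label{lem:step}
If $\theta$ is small enough, then $\Gamma_n^2\le2^{-s(C-\xi)}\Gamma_{n-1}^2$ for all $n\ge1$.
\end{lemma}
\begin{IEEEproof}
Suppose that some level-$n$ configuration has
\begin{equation}\label{eq:contra}
\val^2>2^{-s(C-\xi)}\Gamma_{n-1}^2.
\end{equation}
We construct a decomposition whose error is $o(1)$ and whose cost is at most $C-\xi+o(1)$. All estimates refer to $\theta\to0$ and are uniform in $n$ and in the configuration. We treat the quantum model first.

\emph{Step 1: Removing a letter.} Let $E_j$ and $B$ now denote the systems of the last letter. Put $a_j'=\rho_j^{s_j/2}a_j$ and $z'=\eta^{\theta/2}z$, with the operators acting on that letter. Regard $E_jF_j$ as the new $F_j$, and $BG$ as the new $G$. This is a level-$(n-1)$ configuration with the same vectors $\Omega$ and $v$. Call its value $\val'$.

Let $\nu_j$ be the escort state of $a_j'$ on $E_jF_j$, with parameter $s_j$. Let $\zeta$ be that of $z'$ on $EFBG$, with parameter $\theta$. Purify $\nu_j$ to $\phi_j$ on $E_jF_j\bar U_j$. Applying Lemma~\ref{lem:norm}(c) to each vector gives
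\[
\Gamma_{n-1}^2\ge(\val')^2\ge2^{\Delta}\val^2,\qquad
\Delta=\theta D(\zeta^{EB}\|\eta)+s\sum_j\lambda_jI(E_j;\bar U_j)_{\phi_j}\ge0 .
\]
By \eqref{eq:contra}, $\Delta<s(C-\xi)$. Hence
\begin{equation}\label{eq:three}
D(\zeta^{EB}\|\eta)\le\theta C,\qquad
\sum_j\lambda_jI(E_j;\bar U_j)_{\phi_j}<C-\xi,\qquad
\Gamma_{n-1}^2\le2^{sC}(\val')^2 .
\end{equation}

\emph{Step 2: Independence under product tests.} For operators $h$ on $EFBG$, define the linear functional
\[
\omega(h)=\frac{\langle\Omega|hW|v\rangle}{\langle\Omega|W|v\rangle}.
\]
Let $x_j$ be contractions on $E_jF_j$, and let $y$ be a contraction on $EFBG$. Put $x=\bigotimes_jx_j$ and $\nu=\bigotimes_j\nu_j$. Replace $a_j'$ by $x_ja_j'$ and $z'$ by $yz'$. These operators commute with the weights on the first $n-1$ letters and on $U$, and $x$ commutes with $W$. So the numerator of $\val'$ is multiplied by $|\omega(y^\dagger x)|$. The new value is at most $\Gamma_{n-1}$. Lemma~\ref{lem:norm}(b) and the last inequality in \eqref{eq:three} therefore give
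\begin{equation}\label{eq:key}
|\omega(y^\dagger x)|^2\le2^{sC}\zeta(y^\dagger y)^{1-\theta}\prod_j\nu_j(x_j^\dagger x_j)^{1-s_j}
\le\zeta(y^\dagger y)\,\nu(x^\dagger x)+O(\theta).
\end{equation}
The second step uses $p^{1-\theta}\le p+\theta$ for $p\in[0,1]$. If one of the new vectors is zero, \eqref{eq:key} is trivial.

First take $x=I$ and $y=(I+\sqrt\theta\,h^\dagger)/(1+\sqrt\theta)$, where $\|h\|\le1$. Expanding \eqref{eq:key} gives
\[
1+2\sqrt\theta\,\mathrm{Re}\,\omega(h)\le1+2\sqrt\theta\,\mathrm{Re}\,\zeta(h)+O(\theta).
\]
Multiplying $h$ by a phase, we obtain $|\omega(h)-\zeta(h)|=O(\sqrt\theta)$.

Next take $x=y=P=\bigotimes_jP_j$, with projectors $P_j$. Then \eqref{eq:key} gives $\zeta(P)^2\le\zeta(P)\nu(P)+O(\sqrt\theta)$, and hence
\[
\zeta(P)\le\nu(P)+O(\theta^{1/4}).
\]
The $2^k$ products formed from $P_j$ and $I-P_j$ sum to the identity, and each satisfies this bound. Thus $|\zeta(P)-\nu(P)|=O(\theta^{1/4})$. Every contraction is a linear combination of projectors whose coefficients have total modulus at most $4$. Therefore \eqref{eq:weak} holds with $\kappa=O(\theta^{1/4})$.

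\emph{Step 3: Building the decomposition.} Lemma~\ref{lem:dense} gives an extension $\bar\zeta^{EFB}$ of $\nu$ with $\|\bar\zeta^{EB}-\zeta^{EB}\|_{tvd}=o(1)$. By \eqref{eq:three} and Pinsker's inequality, $\|\bar\zeta^{EB}-\eta\|_{tvd}=o(1)$. By Fact~\ref{f:uhl}, there is a channel $\cD:\bar U\to B$ with $\cD(\bigotimes_j\phi_j)=\bar\zeta$.

It remains to correct the input marginals. Since $\bar\zeta^E=\nu^E$, the states $\nu_j^{E_j}$ tend to the invertible states $\rho_j$. Hence $L_j=\rho_j^{1/2}(\nu_j^{E_j})^{-1/2}$ tends to $I$. The state $\sigma_j=L_j\phi_j^{E_j\bar U_j}L_j^\dagger$ has marginal $\rho_j$ and is $o(1)$-close to $\phi_j^{E_j\bar U_j}$. These states and $\cD$ form an $o(1)$-decomposition. By \eqref{eq:three} and uniform continuity of mutual information, its cost is at most $C-\xi+o(1)$. For small $\theta$ this contradicts $C_\delta(\lambda)\to C$.

\emph{The classical model.} Write $a_j=\sum_{c,e}\ket{c,e}\ket{a_{c,e}}$, where $c$ labels the basis of $E_j^{n-1}U_j$ and $e$ labels that of $E_j$. Admissibility says that the vectors $a_{c,e}\in F_j$ are pairwise orthogonal. Split $F_j$ into the blocks $\mathrm{span}_e\{a_{c,e}\}$ and their common orthogonal complement. If $x_j$ is block diagonal, then $x_ja_j'$ is admissible at level $n-1$. Steps 1 and 2 therefore give \eqref{eq:three}, and give \eqref{eq:weak} for block diagonal $x_j$.

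Each $\nu_j$ is block diagonal. So \eqref{eq:weak} holds for all $x_j$ after pinching $\zeta$ to these blocks, which leaves $\zeta^{EB}$ unchanged. Finally, with $a'_c=\langle c|a_j'\rangle$, we may choose $\phi_j=\sum_cg_c\ket{a'_c}\ket{c}^{\bar U_j}$ for suitable scalars $g_c$. Its marginal on $E_j\bar U_j$ is diagonal, and so is $L_j$. After dephasing the output of $\cD$, Step 3 gives a classical decomposition.
\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:main}]
Given a code, take $\sigma_j\le2^{r_j}\rho_j^{\otimes n}\otimes\tau_j$ from Lemma~\ref{lem:osc}. Let $v_j$ purify $\sigma_j$ on $F_j$, and let $W$ dilate the decoder. After enlarging $G$, Uhlmann's theorem gives a purification $\Omega$ of $\eta^{\otimes n}$ with $|\langle\Omega|W|\bigotimes_jv_j\rangle|=\mathsf F(\eta',\eta^{\otimes n})$. Use the configuration
\[
z=(\eta^{\otimes n})^{-\theta/2}\Omega,\qquad a_j=(\rho_j^{\otimes n}\otimes\tau_j)^{-s_j/2}v_j,
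\]
which is admissible in the classical model if the code is classical. Then $\|z\|_{\theta,FG}=1$, and
\[
\log\|a_j\|_{s_j,F_j}^2=s_j\tilde D_{1/(1-s_j)}(\sigma_j\|\rho_j^{\otimes n}\otimes\tau_j)\le s_jr_j .
\]
Hence $\mathsf F^2\le2^{s\lambda\cdot r}\Gamma_n^2$. Lemma~\ref{lem:step} and $\Gamma_0\le1$ give $\Gamma_n^2\le2^{-sn(C-\xi)}$.
\end{IEEEproof}

\section{Universal MAC simulation}\label{Sec:universal}\label{sec:univ}

A \emph{universal} $n$-letter $(r,\eps)$ code is as in Definition~\ref{def:code}, but the channel $\cN'$ that it implements must satisfy $\frac12\|\cN'-\cN^{\otimes n}\|_\diamond\le\eps$. In the classical model this is the largest total variation distance over input sequences. Let $\cR_\bU(\eps)$ be the corresponding closed rate region. Define
\[
C^\bU_\delta(\lambda)=\inf\Big\{\sum_j\lambda_jI(\cE_j):\ \tfrac12\big\|\cD\circ\textstyle\bigotimes_j\cE_j-\cN\big\|_\diamond\le\delta\Big\},
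\]
where $\cE_j:A_j\to U_j$ and $\cD:U\to B$ are channels, stochastic in the classical model. We call these \emph{channel decompositions}. Let
\[
\cC_\bU=\Big\{R:\ \lambda\cdot R\ge\lim_{\delta\downarrow0}C^\bU_\delta(\lambda)\text{ for all }\lambda\Big\},\qquad
\cC_*=\bigcap_{\rho_1,\dots,\rho_k}\cC,
\]
where the intersection is over all full-rank product inputs of the model. In the classical model the limit equals $C_0^\bU(\lambda)$, by Lemma~\ref{lem:card} and compactness.

\begin{theorem}\label{thm:univ}
\begin{enumerate}
\item[(i)] $\bigcap_{\eps>0}\cR_\bU(\eps)=\cC_\bU$.
\item[(ii)] At rates outside $\cC_*$, the universal error tends to one exponentially.
\item[(iii)] In the classical model, the closure of $\bigcup_{\eps<1}\cR_\bU(\eps)$ is $\cC_*$.
\item[(iv)] There is a classical two-sender MAC with $\cC_\bU\ne\cC_*$. Thus the universal strong converse is false.
\end{enumerate}
\end{theorem}

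Part (ii) follows by applying Theorem~\ref{thm:main} to an input whose region $\cC$ excludes the given rate. The other parts follow from (ii) and the next three lemmas.

\subsection{Achievability}

\begin{lemma}
We have $\cC_\bU\subseteq\cR_\bU(\eps)$ for all $\eps>0$. In the classical model, every $R\in\cC_*$ is a limit of rates achievable with some error $\eps<1$.
\end{lemma}
\begin{IEEEproof}
For the first claim, repeat the proof of Lemma~\ref{lem:ach} with channel decompositions. Lemma~\ref{lem:unif} gives $\tilde I_{1+u}(\cE_j)\le I(\cE_j)+O(u)$, and the channel part of Fact~\ref{f:renyi} supplies additivity and the protocol. In the classical model use Fact~\ref{f:crst}.

For the second claim, let $t$ range over the compact set of exact channel decompositions with $|\cU_j|\le|\cX||\cY|$. At a full-support input, an exact decomposition is an exact channel decomposition. So $R\in\cC_*$ implies
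\[
\min_t\sum_j\lambda_j\big(I(q_j,\cE_j^t)-R_j\big)\le0
\]
for all $\lambda$ and all full-support $q_j$, and by continuity for all $q_j$. The sum is concave in the vector $(\lambda_jq_j)_j$. Given $\xi>0$, the minimax theorem therefore yields a finitely supported law $\mu$ with
\[
\bE_{t\sim\mu}I(q_j,\cE^t_j)\le R_j+\xi\qquad\text{for all }j\text{ and }q_j.
\]

Split the letters into $m$ blocks of nearly equal length. For a given input, let $q_{j,b}$ be the type of sender $j$ in block $b$. Call a pattern $(t_1,\dots,t_m)$ \emph{good} if $\frac1m\sum_bI(q_{j,b},\cE_j^{t_b})\le R_j+2\xi$ for all $j$. By Chebyshev's inequality we can fix $m$, independent of $n$ and of the input, so that a pattern drawn from $\mu^m$ is good with probability at least $1/2$.

Each sender draws its own pattern from $\mu^m$, and announces it together with its types. It simulates $\cE_j^{t_b}$ on block $b$ by Fact~\ref{f:crst}, aborting if this needs more than $n(R_j+4\xi)$ bits. All senders draw the same good pattern with probability at least $p=\frac12\mu_{\min}^{m(k-1)}$, where $\mu_{\min}$ is the smallest positive mass of $\mu$. In that event the receiver applies $\cD^{t_b}$ on block $b$, and the output is correct up to $o(1)$. The error is thus at most $1-p+o(1)$ on every input.
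\end{IEEEproof}

\subsection{Converse}

\begin{lemma}
Every universal $n$-letter $(r,\eps)$ code satisfies $\lambda\cdot r\ge nC^\bU_\eps(\lambda)$ for all $\lambda$.
\end{lemma}
\begin{IEEEproof}
Fix $j$, and consider the channel from $A_j^n$ to $U_j=M_jS_j'$. Given inputs $\rho_{j,1},\dots,\rho_{j,n}$, let $\cE_{j,i}:A_j\to U_j$ be obtained by inserting $\rho_{j,l}$ at every position $l\ne i$. Consider the game in which player $i$ chooses $\rho_{j,i}$ and receives $I(\rho_{j,i},\cE_{j,i})$. The strategy sets are compact and convex, and each payoff is continuous and concave in the player's own strategy. Hence there is a Nash equilibrium \cite{Glicksberg}. At equilibrium, Lemma~\ref{lem:osc} and independence of the letters give
\[
r_j\ge I(E_j^n;U_j)\ge\sum_iI(E_{j,i};U_j)=\sum_iI(\cE_{j,i}).
\]
For each $i$, the channels $(\cE_{j,i})_j$ and the $i$th output of the decoder form a channel decomposition with error at most $\eps$. Multiply by $\lambda_j$ and sum over $j$.
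\end{IEEEproof}

\subsection{Failure of the strong converse}

Let each of two senders hold a mode $m_j\in\{0,1\}$ and a binary string $w_j$. The string of sender 1 has length $30$ in mode $0$ and length $20$ in mode $1$. For sender 2 the lengths are $20$ and $30$, respectively. If $m_1\ne m_2$, the channel outputs a fixed symbol. Otherwise it outputs $(J,w_J)$, with $J$ uniform on $\{1,2\}$.

\begin{lemma}
For this MAC, $(19,19)\in\cC_*$, whereas $R_1+R_2\ge40$ on $\cC_\bU$.
\end{lemma}
\begin{IEEEproof}
Consider an exact channel decomposition. Call a sender \emph{transparent} in mode $m$ if no value of $U_j$ is possible for two different strings of that mode. In each mode some sender is transparent. Otherwise there would be a pair $(u_1,u_2)$ that determines neither string, and no output would be valid for all inputs consistent with it.

If sender $j$ is transparent in a mode, then $I(\cE_j)$ is at least its string length in that mode. In any case $I(\cE_j)$ is at least half that length, because for uniform strings $I(w_j;U_j)\ge I(w_j;Y|w_{3-j})$. So if some sender is transparent in its long mode, then $I(\cE_1)+I(\cE_2)\ge30+15$. Otherwise both are transparent in their short modes, and the sum is at least $40$.

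For the other claim, designate one sender for each mode. Each sender reveals its mode. If designated, it also reveals its string, and otherwise it does so with probability $1/2$. When the modes agree, the decoder outputs the undesignated sender's index and string if available, and the designated sender's otherwise. This decomposition is exact. In each mode, designate the sender with the long string with probability $1/5$. The expected number of string bits revealed by a sender is then
\[
30\big(\tfrac15+\tfrac45\cdot\tfrac12\big)=18\quad\text{or}\quad20\big(\tfrac45+\tfrac15\cdot\tfrac12\big)=18,
\]
according to its mode. Adding one bit for the mode, the average of $I(q_j,\cE_j)$ over these decompositions is at most $19$ for every $q_j$. Hence $C(\lambda)\le19$ for every input and every $\lambda$.
\end{IEEEproof}

\begin{remark}\label{rem:hull}
Take a single mode and uniform one-bit strings. The same argument shows that both $\cC$ and $\cC_\bU$ equal $\{R_1,R_2\ge1/2,\ R_1+R_2\ge3/2\}$. Every exact decomposition has a transparent sender, so none attains $(3/4,3/4)$ by itself. The convex hull, present in \cite{Kurri} through a time-sharing variable, must therefore be added to the statements of \cite[Corollaries~1 and 2]{NSB}.
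\end{remark}

\section{Dimension of the quantum auxiliary systems}\label{sec:dim}

The formula for $\cC$ in the quantum model allows auxiliary systems of any finite dimension. This cannot be avoided.

\begin{proposition}\label{prop:dim}
There is a two-sender MAC with classical inputs and output such that, in the quantum model, imposing any finite bound on $|U_1|$ strictly increases $C(1,0)$.
\end{proposition}
\begin{IEEEproof}
By \cite[Theorem~4.2]{DPP}, there is a correlation $p(a,b|x,x')$, with five questions and two answers per party, that is a limit of finite-dimensional quantum correlations but is not itself one. It is also synchronous, meaning that $a=b$ whenever $x=x'$. Give sender 1 the input $(X,A)\sim p(a|x)/5$, give sender 2 a uniform $x'$, and let the output follow $p(b|x,a,x')$.

Dephasing $E$ and $B$ increases neither the error nor the cost, and sender 2 may forward $x'$ for free. So a decomposition amounts to states $\sigma_{x,a}$ and measurements $\{N^{x'}_b\}_b$ on $U_1$, and its cost is $I(XA;U_1)$.

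Take a quantum correlation close to $p$, and let $\sigma_{x,a}$ be the second party's state given the first party's question and answer. Under that correlation $I(X;U_1)=0$, so $I(XA;U_1)\le H(A|X)$. Passing to the limit, uniform continuity gives $C(1,0)\le H(A|X)_p$.

If $|U_1|$ is bounded, compactness shows that the restricted value is attained by an exact decomposition. There the measurement $N^x$ recovers $a$, so the cost is $H(A|X)_p+I(X;U_1)$. Suppose $I(X;U_1)=0$. Then the ensembles $\{p(a|x),\sigma_{x,a}\}_a$ have a common average, so each arises by measuring one fixed purification of it. This makes $p$ a finite-dimensional quantum correlation, a contradiction.
\end{IEEEproof}

\section{Conclusion}\label{sec:con}

For iid product inputs, classical and fully quantum MAC simulation have single-letter rate regions that do not depend on the allowed error. For universal simulation the region can depend on it. Several questions remain. The constant $s$ in Theorem~\ref{thm:main} is not explicit, and we have not determined the optimal exponent or the second-order term. We have proved Theorem~\ref{thm:univ}(iii) only in the classical model. Our results also do not cover fixed correlated inputs, feedback, or quantum inputs assisted only by shared randomness.

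\appendices

\section{Point-to-point simulation and Uhlmann's theorem}

In Facts~\ref{f:split} and \ref{f:renyi}, the sender holds a purification of $\sigma^E$ and the receiver must output $U$.

\begin{fact}[Convex splitting \cite{ADJ} and rejection sampling \cite{CRBT}]\label{f:split}
With entanglement and a message taking $N$ values, $\sigma^{EU}$ can be produced within distance $(2^{I_{\max}(E;U)}/N)^{1/2}$. If $\sigma$ is diagonal and the sender holds a copy of $E$, shared randomness suffices, with error at most $\exp(-N2^{-I_{\max}(E;U)})$.
\end{fact}

\begin{fact}[{\cite[Sections III and IV]{CJT}, \cite{GW}}]\label{f:renyi}
For $\alpha>1$ and $\eps\in(0,1)$ there is a constant $c(\alpha,\eps)$, independent of all dimensions, such that with entanglement:
a state $\sigma^{EU}$ can be produced within $\eps$ using $\tilde I_\alpha(E;U)+c$ bits, and a channel $\cE$ can be simulated with diamond error $\eps$ using $\tilde I_\alpha(\cE)+c$ bits. Moreover, $\tilde I_\alpha(\cE\otimes\cE')=\tilde I_\alpha(\cE)+\tilde I_\alpha(\cE')$.
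\end{fact}

\begin{fact}[\cite{BSST}]\label{f:crst}
For a stochastic map $\cE$ and $\xi>0$, shared randomness allows $\cE^{\otimes n}$ to be simulated using at most $n(I(q,\cE)+\xi)$ bits on inputs of type $q$, with error tending to zero uniformly over inputs.
\end{fact}

\begin{fact}[Uhlmann's theorem, see \cite{Tom}]\label{f:uhl}
If $\phi^{KU}$ purifies $\nu^K$, every extension of $\nu$ to $KB$ is obtained from $\phi$ by a channel $U\to B$. If a state $\chi^{KB}$ satisfies $\|\chi^K-\nu\|_{tvd}\le\delta$, some extension of $\nu$ is within $\sqrt{2\delta}$ of $\chi$.
\end{fact}

\begin{lemma}\label{lem:unif}
For $0<u\le1/4$, we have $\tilde D_{1+u}(\sigma^{EU}\|\sigma^E\otimes\sigma^U)\le I(E;U)+O(u)$, with a constant depending only on $|E|$.
\end{lemma}
\begin{IEEEproof}
Let $(p_a,\ket a)$ and $(q_b,\ket b)$ be the eigenpairs of $\sigma$ and $\sigma^E\otimes\sigma^U$. Let $\ell=\log(p_a/q_b)$, where $(a,b)$ has law $p_a|\langle a|b\rangle|^2$. Then $\bE\ell=I(E;U)$, and the Petz divergence of order $1+u$ is $u^{-1}\log\bE2^{u\ell}$. By Cauchy--Schwarz and $\sigma\le|E|\,I\otimes\sigma^U$,
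\[
\bE2^{-\ell/2}\le1,\qquad
\bE2^{\ell/2}\le\|\sigma^{1/2}(\sigma^E)^{-1/2}\|_2\,\|(\sigma^U)^{-1/2}\sigma\|_2\le|E| .
\]
Thus $\bE[\ell^22^{|\ell|/4}]=O(|E|)$, and Taylor's theorem finishes the proof.
\end{IEEEproof}

\section{Cardinality bounds}

The following is a variant of the perturbation arguments in \cite{Kurri,NSB}.

\begin{lemma}\label{lem:card}
A classical decomposition can be changed to one with the same output and $|\cU_j|\le|\cX||\cY|$ for all $j$, without increasing any $I(X_j;U_j)$. The same holds with $I_{\max}$ in place of $I$. It also holds for channel decompositions and $I(\cE_j)$, with the bound $|\cX||\cY|+|\cX_j|+1$.
\end{lemma}
\begin{IEEEproof}
Treat one sender at a time, and discard unused symbols. Replace $\cE_j(u|x)$ by $g_u\cE_j(u|x)$ with $g_u\ge0$, keeping the decoder. Preserving the simulated channel imposes $|\cX||\cY|$ linear equations on $g$. These imply normalization, so they define a nonempty polytope. On it, both $I(X_j;U_j)$ and $2^{I_{\max}}=\sum_ug_u\max_x\cE_j(u|x)$ are linear in $g$. A minimizing vertex has at most $|\cX||\cY|$ nonzero coordinates.

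For the last claim, use $I(\cE_j)=\min_\tau\max_xD(\cE_j(\cdot|x)\|\tau)$, and rescale an optimal $\tau(u)$ by $g_u$ as well. Preserving the $|\cX_j|$ divergences and the normalization of $\tau$ adds $|\cX_j|+1$ linear equations. Take any vertex.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:dense}}\label{app:dense}

Put $d=|E|$. Constants in $O(\cdot)$ depend only on $k,d,|B|$. The extensions of $\nu$ form a compact convex set. By the minimax theorem, it suffices to find, for each $0\le\Lambda\le I$ on $EB$, an extension $\bar\zeta$ with
\begin{equation}\label{eq:goal}
\zeta(\Lambda)\le\bar\zeta(\Lambda)+\delta .
\end{equation}
We construct an operator on $EF$ that dominates $\Lambda$, is nearly optimal for $\nu$, and is close to a bounded combination of product tests. Fix a large $L$ and a small $\beta\in(0,1)$.

\emph{Step 1: Flattening the spectra.} We cut the spectra at random thresholds, a device going back to Connes (see \cite{Vidick}). Fix $j$, and let $(p_a,\ket a)$ be the eigenpairs of $\nu_j^{F_j}$ with $p_a>0$. Operator monotonicity of the square root gives
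\[
0\le S:=(\nu_j^{F_j})^{-1/4}\sqrt{\nu_j}\,(\nu_j^{F_j})^{-1/4}\le\sqrt d\,I .
\]
The numbers
$\pi(a,b)=\|\langle a|\sqrt{\nu_j}|b\rangle\|_2^2=\sqrt{p_ap_b}\,\|\langle a|S|b\rangle\|_2^2$
form a symmetric probability distribution, and
\[
\bE_\pi\sqrt{p_a/p_b}=\sum_ap_a\Tr\langle a|S^2|a\rangle\le d^2 .
\]
Since $|\ln x|\le\sqrt x+1/\sqrt x$, it follows that $\bE_\pi|\ln p_a-\ln p_b|\le2d^2$.

Group the values $\ln p_a$ by a uniformly shifted grid of spacing $L$. Let $\cP_j$ be the pinching to the resulting subspaces $F_{j,t}$, with the kernel as one further block. The grid separates $a$ from $b$ with probability at most $|\ln p_a-\ln p_b|/L$. So for some shift,
\[
\|\sqrt{\nu_j}-\cP_j(\sqrt{\nu_j})\|_2^2\le2d^2/L .
\]
The block diagonal operator $\cP_j(\sqrt{\nu_j})^2$ is then within $2d\sqrt{2/L}$ of $\nu_j$ in trace norm. Hence $\|\nu_j-\cP_j(\nu_j)\|_1\le4d\sqrt{2/L}$.

Let $c_{j,t}$ be $d$ times the largest eigenvalue of $\nu_j^{F_j}$ in block $t$. Then $\cP_j(\nu_j)=\bigoplus_tc_{j,t}T_{j,t}$ with $0\le T_{j,t}\le I$, and $\sum_tc_{j,t}|F_{j,t}|\le de^L$. Taking tensor products over $j$, we obtain a pinching $\tilde\nu=\bigoplus_tc_tT_t$ of $\nu$ with
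\begin{equation}\label{eq:flat}
\|\nu-\tilde\nu\|_1=O(L^{-1/2}),\qquad\sum_tc_t|F_t|\le w:=(de^L)^k .
\end{equation}
The operator $T=\bigoplus_tT_t$ is a tensor product of contractions on the systems $E_jF_j$.

\emph{Step 2: A nearly optimal dominating operator.} Work in one block $t$. In this step, $\tr=\Tr/|F_t|$ and $\|X\|_2^2=\tr X^2$. For Hermitian $Z$ on $EF_t$, define
\[
\Phi(Z)=\tr[T_tZ]+\frac\beta2\|Z\|_2^2+\frac1{2\beta}\|(\Lambda-Z)_+\|_2^2,\qquad
Y(Z)=\frac1\beta(\Lambda-Z)_+ ,
\]
where $X_+$ is the positive part, taken on $EF_tB$. The map $X\mapsto X_+$ is the Euclidean projection onto the positive cone. Hence $\Phi$ is $\beta$-strongly convex, and its gradient
\[
\nabla\Phi(Z)=T_t+\beta Z-\Tr_BY(Z)
\]
is Lipschitz with constant $\ell=\beta+|B|/\beta$.

Let $Z_*$ be the minimizer, and put $Y_t=Y(Z_*)\ge0$. Since $Z\otimes I^B\ge-(\Lambda-Z)_+$,
\[
\tr[T_tZ]\ge-\sqrt d\,\|(\Lambda-Z)_+\|_2\ge-\frac{\beta d}2-\frac1{2\beta}\|(\Lambda-Z)_+\|_2^2 .
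\]
Together with $\Phi(Z_*)\le\Phi(I)\le3d/2$, this gives $\beta\|Z_*\|_2^2\le4d$. Stationarity gives $\Tr_BY_t=T_t+\beta Z_*$, and the definition of $Y_t$ gives $\tr[(\Lambda-Z_*)Y_t]=\beta\|Y_t\|_2^2$. Therefore
\begin{equation}\label{eq:kkt}
\|\Tr_BY_t-T_t\|_2=O(\sqrt\beta),\qquad
\tr[\Lambda Y_t]\ge\tr[Z_*\Tr_BY_t]\ge\tr[T_tZ_*].
\end{equation}

Now run gradient descent, $Z_{i+1}=Z_i-\nabla\Phi(Z_i)/\ell$, from $Z_0=0$. The standard estimate for smooth strongly convex functions gives $\|Z_m-Z_*\|_2\le(1-\beta/\ell)^m\|Z_*\|_2$. Put
\[
\hat Z_t=Z_m+|B|\Tr_B(\Lambda-Z_m)_+ .
\]
Since $X\le|B|\,(\Tr_BX)\otimes I^B$ for $X\ge0$, we have $\hat Z_t\otimes I^B\ge\Lambda$. As $m\to\infty$, $\hat Z_t$ tends to $Z_*+|B|\beta(T_t+\beta Z_*)$ in $\|\cdot\|_2$, at a rate independent of the block and its dimension. By \eqref{eq:kkt}, we can fix $m$, depending only on $\beta,d,|B|$, so that in every block
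\begin{equation}\label{eq:dual}
\tr[T_t\hat Z_t]\le\tr[\Lambda Y_t]+O(\beta).
\end{equation}

\emph{Step 3: Approximation by product tests.} Let $\hat Z=\bigoplus_t\hat Z_t$. Give a sum $\sum_ix_{i,1}\otimes\dots\otimes x_{i,k}\otimes b_i$, with $x_{i,j}$ on $E_jF_j$ and $b_i$ on $B$, the weight $\sum_i\|b_i\|\prod_j\|x_{i,j}\|$. Then $T$ has weight at most $1$, and $\Lambda$ has an expansion of weight at most $d^2$. Weights are subadditive and submultiplicative, and $\Tr_B$ multiplies them by at most $|B|$.

The iteration is the same in all blocks. So $\hat Z$ is obtained from $T$ and $\Lambda$ by a fixed sequence of linear combinations, partial traces over $B$ and positive parts. All operators in this sequence have norms bounded in terms of $\beta,m,d,|B|$. Replace each positive part by a polynomial that approximates it uniformly on a sufficiently large interval. This shows that $\hat Z$ is within $\beta$, in operator norm, of an operator on $EF$ of weight at most $N$, where $N$ depends only on $\beta,d,|B|$. By \eqref{eq:weak},
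\begin{equation}\label{eq:fool}
|\zeta(\hat Z)-\nu(\hat Z)|\le2\beta+N\kappa .
\end{equation}

\emph{Step 4: The extension.} Put $\chi=\bigoplus_tc_tY_t\ge0$. Since $\hat Z$ is block diagonal, $\nu(\hat Z)=\tilde\nu(\hat Z)$. Using $\hat Z\otimes I^B\ge\Lambda$ with \eqref{eq:flat}, \eqref{eq:dual} and \eqref{eq:fool}, we get
\[
\zeta(\Lambda)\le\zeta(\hat Z)\le\Tr[\Lambda\chi]+O(w\beta)+N\kappa .
\]
By \eqref{eq:flat} and \eqref{eq:kkt},
\[
\|\Tr_B\chi-\nu\|_1=O(\delta'),\qquad\delta'=L^{-1/2}+w\sqrt\beta .
\]
For small $\delta'$, normalize $\chi$ and apply Fact~\ref{f:uhl}. This gives an extension $\bar\zeta$ of $\nu$ with $\|\bar\zeta-\chi\|_1=O(\sqrt{\delta'})$. Thus
\[
\zeta(\Lambda)\le\bar\zeta(\Lambda)+O(\sqrt{\delta'}+w\beta)+N\kappa .
\]
Choosing first $L$ large, then $\beta$ small, and finally $\kappa$ small proves \eqref{eq:goal}. None of these choices depends on $\Lambda$, the states or the dimensions $|F_j|$. \hfill\IEEEQED

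\end{document}
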